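\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Zeros of irrational linear twists]{A short proof that irrational linear twists of $L$-functions have zeros for $\sigma>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Righetti's theorem that linear twists of $L$-functions by an irrational number have infinitely many zeros in every strip $1<\sigma<1+\eta$. This covers the Lerch zeta function $L(\lambda,\alpha,s)$ with $\lambda$ irrational and $\alpha$ rational. The proof consists of an elementary bilinear estimate, two averages and a winding number. It works under weaker hypotheses, and it also shows that the real parts of the zeros are dense in intervals arbitrarily close to $1$.
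\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$ and $e(x)=e^{2\pi ix}$. For $0<\alpha,\lambda\leq1$, the zeta function of Lerch \cite{lerch} is given in the half-plane $\sigma>1$ by
$$L(\lambda,\alpha,s)=\sum_{n=0}^{\infty}\frac{e(\lambda n)}{(n+\alpha)^s}.$$
In general it has no Euler product, so nothing prevents it from vanishing there. For $\lambda=1$ and $\alpha\neq1/2,1$, such zeros were found by Davenport and Heilbronn \cite{dh} and by Cassels \cite{cassels}. Garunk\v{s}tis \cite{garunkstis} found them for irrational $\alpha$ and arbitrary $\lambda$. If both parameters are rational, the question is answered by the theorem of Saias and Weingartner \cite{sw} on Dirichlet series with periodic coefficients. The last case was treated by Righetti \cite{righetti}.

\begin{theorem}[Righetti]\label{thm:lerch}
If $\lambda\in(0,1]$ is irrational and $\alpha\in(0,1]$ is rational, then every strip $1<\sigma<1+\eta$, $\eta>0$, contains infinitely many zeros of $L(\lambda,\alpha,s)$.
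\end{theorem}

The main theorem of \cite{righetti} concerns, more generally, the linear twists
$$F(\lambda,m,k,s)=\sum_{n\equiv m\,(k)}\frac{f(n)e(\lambda n)}{n^s}$$
of a Dirichlet series $F(s)=\sum_{n\geq1}f(n)n^{-s}$.

\begin{theorem}[Righetti]\label{thm:twist}
Let $\lambda\in(0,1)$ be irrational and let $1\leq m\leq k$ be coprime integers. Assume that $f$ is multiplicative, that $F(s)$ converges absolutely for $\sigma>1$, and that
\begin{enumerate}[(i)]
\item $\log F(s)=-\sum_p\sum_{j=1}^d\log(1-f_j(p)p^{-s})$ for $\sigma>1$, where $d\geq1$ is fixed and all $|f_j(p)|\leq1$;
\item $\sum_{n\leq x}|f(n)|^2\ll x$ for $x\geq1$;
\item for some $A>6$ and all large $x$,
$$\sum_{p\leq x}|f(p)|^2\gg\frac{x}{\log x}\qquad\text{and}\qquad\sum_{p\leq x}|f(p)|^2\chi(p)\ll\frac{1}{\phi(r)}\frac{x}{\log^2x},$$
where $\chi$ is any non-principal character to a modulus $r\leq(\log x)^A$.
\end{enumerate}
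Then every strip $1<\sigma<1+\eta$, $\eta>0$, contains infinitely many zeros of $F(\lambda,m,k,s)$.
\end{theorem}

(The word ``non-principal'' is implicit in \cite{righetti}: without it the two bounds in (iii) contradict each other.)

The proof in \cite{righetti} approximates $\lambda$ by fractions $a/q$ with $q$ prime, using work of Matom\"aki \cite{matomaki}, and expands in Dirichlet characters. It controls the errors with the exponential sum bounds of Montgomery and Vaughan \cite{mv} and an extension of a theorem of Maier \cite{maier} on smooth numbers. It then solves a system of $\phi(kq)$ equations with Brouwer's fixed point theorem, following \cite{sw}. We use none of these tools, and we obtain the following stronger statement. Here $\tau_d(n)$ is the $n$-th coefficient of $\zeta(s)^d$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be an irrational real number and let $m,k$ be coprime positive integers. Let $f$ be multiplicative, with $|f(n)|\leq\tau_d(n)$ for some integer $d\geq1$ and all $n$, and suppose that
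\begin{equation}\label{eq:hyp}
\Big(\log\log\frac1{\sigma-1}\Big)^{-1}\sum_{p\equiv m\,(k)}\frac{|f(p)|}{p^\sigma}\longrightarrow\infty\qquad\text{as }\sigma\to1^+.
\end{equation}
Then for every $\eta>0$ there is an interval $I\subset(1,1+\eta)$ of positive length with the following property: for each $\sigma\in I$, the function $F(\lambda,m,k,s)$ has zeros $\rho_j$ with $\re\rho_j\to\sigma$ and $\im\rho_j\to\infty$.
\end{theorem}

\begin{proof}[Deduction of Theorems \ref{thm:lerch} and \ref{thm:twist}]
Expanding the Euler product in (i) gives $|f(n)|\leq\tau_d(n)$, and in particular $|f(p)|\leq d$. By (iii) with the fixed modulus $r=k$ and the orthogonality of characters,
$$d\sum_{\substack{p\leq x\\p\equiv m\,(k)}}|f(p)|\geq\sum_{\substack{p\leq x\\p\equiv m\,(k)}}|f(p)|^2=\frac1{\phi(k)}\sum_{p\leq x}|f(p)|^2+O\Big(\frac{x}{\log^2x}\Big)\gg\frac{x}{\log x}$$
for all $x\geq x_1$, say. By partial summation, the sum in \eqref{eq:hyp} is
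$$\gg\int_{x_1}^\infty\frac{dx}{x^\sigma\log x}\gg\log\frac1{\sigma-1}\qquad\text{as }\sigma\to1^+.$$
So Theorem \ref{thm:main} applies and gives Theorem \ref{thm:twist}. For Theorem \ref{thm:lerch}, write $\alpha=m/k$ in lowest terms and take $f=1$. Then \eqref{eq:hyp} holds by Dirichlet's theorem on primes in progressions, and $L(\lambda,m/k,s)=k^se(-\lambda m/k)F(\lambda/k,m,k,s)$.
\end{proof}

The idea behind Theorem \ref{thm:main} is as follows. By Bohr's method \cite{bohr}, we may multiply the coefficients by any completely multiplicative function $\varphi$ of modulus one. Let $q$ be a large denominator of a good approximation to $\lambda$. The integers with at least two prime factors $p>q$, $p\equiv m\,(k)$, contribute essentially a bilinear sum, which is small for every $\varphi$ (Section \ref{sec:sums}). Hence, if we multiply $\varphi(p)$ by a common number $z$ of modulus one at all these primes, the series becomes almost a linear function $G_0+zG_1$. For one choice of $\varphi$ the term $G_0$ dominates, and for another the term $G_1$ does. The winding number changes between these two choices, which forces a zero (Section \ref{sec:proof}).

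\begin{remarks}
(a) Hypothesis (ii) is not used, and (iii) is used for one modulus only.

(b) Remark (c) in the introduction of \cite{righetti} leaves open whether, for irrational $\lambda$, the real parts of the zeros are dense in some interval to the right of $1$. Theorem \ref{thm:main} shows that they are. We make no claim of density in a whole interval $(1,1+\eta)$.

(c) The individual ingredients are known. Lemma \ref{lem:bilinear} is a bilinear estimate of Vinogradov's type; its use for multiplicative coefficients goes back to Daboussi and Delange \cite{dd} and to \cite{mv}. The weight in Lemma \ref{lem:two} is that of Ramar\'e's identity (see \cite[Chapter 17]{fi} and \cite{mr}). The link between winding numbers and zeros of almost periodic functions is classical \cite{jt}. Finding $\varphi$ at a fixed $\sigma$ by a topological argument is the strategy of \cite{sw}, and taking $\sigma-1$ to be a small negative power of $q$ comes from \cite{righetti}. The simplification lies in reducing the problem to a linear function of one variable.
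\end{remarks}

\subsection*{Notation}
The letter $p$ denotes a prime, and $\phi$ is Euler's function. From the formula $\tau_d(p^h)=\prod_{i=1}^h\big(1+\frac{d-1}{i}\big)$ one reads off the standard inequalities
$$\tau_d(u)\leq\tau_d(uv)\leq\tau_d(u)\tau_d(v),\qquad\tau_d(n)^2\leq\tau_{d^2}(n).$$
In particular $\sum_n\tau_d(n)^2n^{-\sigma}\leq\zeta(\sigma)^{d^2}$ for $\sigma>1$. This ensures that all the series below converge absolutely.

\section{Bilinear exponential sums}\label{sec:sums}

Throughout this section $\sigma>1$, and $a$ and $q\geq1$ are integers with
\begin{equation}\label{eq:approx}
(a,q)=1,\qquad\Big|\lambda-\frac aq\Big|\leq\frac1{q^2}.
\end{equation}

\begin{lemma}\label{lem:bilinear}
If $|x_n|,|y_n|\leq\tau_d(n)$ for all $n$, then
$$\Bigg|\sum_{u,v\geq q}\frac{x_uy_v\,e(\lambda uv)}{(uv)^\sigma}\Bigg|\leq e^{2\pi}\frac{\zeta(\sigma)^{d^2+1}}{\sqrt q}.$$
\end{lemma}

\begin{proof}
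Let $M(\lambda)$ be the matrix $(e(\lambda uv))_{0\leq u,v<q}$, and let $D$ be the diagonal matrix with entries $u/q$, $0\leq u<q$. Write $\lambda=a/q+\theta/q^2$ with $|\theta|\leq1$. The Taylor series of $e(\theta uv/q^2)$ gives
$$M(\lambda)=\sum_{h=0}^\infty\frac{(2\pi i\theta)^h}{h!}\,D^hM(a/q)D^h.$$
Since $(a,q)=1$, the matrix $M(a/q)/\sqrt q$ is unitary. Hence $M(\lambda)$ has operator norm at most $e^{2\pi}\sqrt q$. Translating the ranges of $u$ and $v$ only multiplies the rows and columns by numbers of modulus one. So the same bound holds when $u$ and $v$ run over any two of the blocks $B_j=[jq,(j+1)q)$, $j\geq1$.

Put $N_j=\sum_{n\in B_j}\tau_d(n)^2n^{-\sigma}$. The vectors $(x_nn^{-\sigma})_{n\in B_j}$ and $(y_nn^{-\sigma})_{n\in B_j}$ have Euclidean norm at most $(jq)^{-\sigma/2}N_j^{1/2}$. Summing over all pairs of blocks and using the Cauchy--Schwarz inequality, we bound the sum in the lemma by
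\[
e^{2\pi}\sqrt q\,\Big(\sum_{j\geq1}(jq)^{-\sigma/2}N_j^{1/2}\Big)^2\leq e^{2\pi}q^{1/2-\sigma}\zeta(\sigma)\sum_{j\geq1}N_j\leq e^{2\pi}q^{-1/2}\zeta(\sigma)^{d^2+1}.\qedhere
\]
\end{proof}

Let $\cP$ be the set of primes $p>q$ with $p\equiv m\,(k)$. Let $\nu(n)$ be the number of prime factors of $n$ in $\cP$, counted with multiplicity.

\begin{lemma}\label{lem:two}
If $g$ is multiplicative and $|g(n)|\leq\tau_d(n)$ for all $n$, then
$$\sum_{\substack{n\equiv m\,(k)\\\nu(n)\geq2}}\frac{g(n)e(\lambda n)}{n^\sigma}\ll_d\frac{\zeta(\sigma)^{d^2+1}}{\sqrt q}.$$
\end{lemma}

\begin{proof}
Define
$$x_u=\begin{cases}g(u)&\text{if }u\in\cP,\\0&\text{otherwise,}\end{cases}\qquad
y_v=\begin{cases}g(v)/(\nu(v)+1)&\text{if }v\equiv1\,(k)\text{ and }\nu(v)\geq1,\\0&\text{otherwise,}\end{cases}$$
and $c(n)=\sum_{uv=n}x_uy_v$. Both $x_u$ and $y_v$ are supported on integers greater than $q$, so Lemma \ref{lem:bilinear} gives the required bound for $\sum_nc(n)e(\lambda n)n^{-\sigma}$.

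Now $c(n)=0$ unless $n\equiv m\,(k)$ and $\nu(n)\geq2$. For such $n$, every $p\in\cP$ dividing $n$ satisfies $n/p\equiv1\,(k)$, because $(m,k)=1$. Thus
$$c(n)=\frac1{\nu(n)}\sum_{p\in\cP,\;p\mid n}g(p)g(n/p).$$
This equals $g(n)$ unless $p^2\mid n$ for some $p\in\cP$, and in every case $|c(n)|\leq d\,\tau_d(n)$. So replacing $c(n)$ by $g(n)$ for these $n$ changes the sum by at most
\[
(d+1)\sum_{p>q}\sum_{w\geq1}\frac{\tau_d(p^2w)}{(p^2w)^\sigma}\ll_d\frac{\zeta(\sigma)^d}{q}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \eqref{eq:hyp} we may fix a prime $\ell\equiv m\,(k)$ with $f(\ell)\neq0$. Put
$$\delta=\frac{|f(\ell)|}{2\ell^2},\qquad\eps=\frac1{4(d^2+1)}.$$
Since $\lambda$ is irrational, Dirichlet's approximation theorem gives solutions of \eqref{eq:approx} with $q$ arbitrarily large. We take one with $q>\ell$ so large that
$$I=[1+q^{-\eps},1+2q^{-\eps}]\subset(1,1+\min(\eta,1)),$$
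and we fix $\sigma\in I$. Below, ``$q$ large'' means large in terms of $f,d,m,k$ and $\ell$ only.

Let $\Omega$ be the set of completely multiplicative functions $\varphi$ with $|\varphi(n)|=1$ for all $n$. For $\varphi\in\Omega$ put
$$G(\varphi)=\sum_{n\equiv m\,(k)}\frac{f(n)\varphi(n)e(\lambda n)}{n^\sigma},$$
and let $G_0(\varphi)$ and $G_1(\varphi)$ be the parts of this sum with $\nu(n)=0$ and $\nu(n)=1$ respectively. We first show that $G$ vanishes somewhere on $\Omega$.

If $\varphi\in\Omega$ and $|z|=1$, then the function $\varphi z^\nu:n\mapsto\varphi(n)z^{\nu(n)}$ also lies in $\Omega$. We apply Lemma \ref{lem:two} to $g=f\varphi z^\nu$. Since $\zeta(\sigma)\ll q^\eps$, its bound is $O_d(q^{-1/4})$. Hence, for $q$ large,
\begin{equation}\label{eq:linear}
\big|G(\varphi z^\nu)-G_0(\varphi)-zG_1(\varphi)\big|<\delta\qquad\text{for all }\varphi\in\Omega\text{ and }|z|=1.
\end{equation}

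\medskip\noindent\emph{A choice for which $G_0$ dominates.}
Let the values $\varphi(p)$ be independent and uniformly distributed on the unit circle, and let $\E$ denote the expectation. The random variables $\varphi(n)$, $n\geq1$, are orthonormal. The term $n=\ell$ occurs in $G_0$, while $G_1$ involves only $n>q$. Therefore
$$\E|G_0|\geq\big|\E\big(G_0(\varphi)\overline{\varphi(\ell)}\big)\big|=\frac{|f(\ell)|}{\ell^\sigma}\geq2\delta,\qquad
\E|G_1|\leq\Big(\sum_{n>q}\frac{\tau_d(n)^2}{n^2}\Big)^{1/2}\leq\delta$$
for $q$ large. So there is $\varphi_0\in\Omega$ with
\begin{equation}\label{eq:zero}
|G_0(\varphi_0)|\geq|G_1(\varphi_0)|+\delta.
\end{equation}

\medskip\noindent\emph{A choice for which $G_1$ dominates.}
For $p\in\cP$ we now fix $\varphi(p)$ so that $f(p)\varphi(p)e(\lambda p)=|f(p)|$. The other values $\varphi(p)$ remain random, and $\E'$ denotes the expectation over them. The sum $G_0$ does not involve the primes of $\cP$, so by orthonormality
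$$\E'|G_0|\leq\Big(\sum_{n\geq1}\frac{\tau_d(n)^2}{n^2}\Big)^{1/2}\ll_d1.$$
On the other hand, $\E'\varphi(n)=0$ if $n$ has a prime factor outside $\cP$. Hence only the terms $n=p\in\cP$ contribute to $\E'G_1$, and by Mertens' bound $\sum_{p\leq q}1/p\ll\log\log q$ we get
$$\E'|G_1|\geq|\E'G_1|=\sum_{p\in\cP}\frac{|f(p)|}{p^\sigma}=\sum_{p\equiv m\,(k)}\frac{|f(p)|}{p^\sigma}+O_d(\log\log q).$$
Since $\log\log\frac1{\sigma-1}=\log\log q+O_d(1)$, hypothesis \eqref{eq:hyp} shows that this tends to infinity with $q$, uniformly for $\sigma\in I$. So for $q$ large there is $\varphi_1\in\Omega$ with
\begin{equation}\label{eq:one}
|G_1(\varphi_1)|\geq|G_0(\varphi_1)|+\delta.
\end{equation}

\medskip\noindent\emph{The winding number.}
By \eqref{eq:linear}, \eqref{eq:zero} and \eqref{eq:one}, for $|z|=1$ we have
$$|G(\varphi_0z^\nu)-G_0(\varphi_0)|<|G_0(\varphi_0)|,\qquad|G(\varphi_1z^\nu)-zG_1(\varphi_1)|<|zG_1(\varphi_1)|.$$
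Thus, as $z$ goes once around the unit circle, the loop $G(\varphi_0z^\nu)$ has winding number $0$ about the origin, and the loop $G(\varphi_1z^\nu)$ has winding number $1$. Write $\varphi_1(p)=\varphi_0(p)e(\theta_p)$ with $\theta_p$ real, and for $0\leq\xi\leq1$ define $\varphi_\xi\in\Omega$ by $\varphi_\xi(p)=\varphi_0(p)e(\xi\theta_p)$. By uniform convergence, $G(\varphi_\xi z^\nu)$ is continuous in $(\xi,z)$, so it is a homotopy between the two loops. As their winding numbers differ, it must take the value $0$. We have therefore found $\varphi\in\Omega$ with $G(\varphi)=0$.

\medskip\noindent\emph{Passing to zeros of $F(\lambda,m,k,s)$.}
This last step is Bohr's standard argument. The numbers $\log p$ are linearly independent over $\mathbb Q$, so Kronecker's theorem gives a sequence $t_j\to\infty$ such that $p^{-it_j}\to\varphi(p)$ for every $p$. By absolute convergence,
$$F(\lambda,m,k,s+it_j)\longrightarrow\sum_{n\equiv m\,(k)}\frac{f(n)\varphi(n)e(\lambda n)}{n^s}$$
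uniformly on compact subsets of $\re s>1$. The limit vanishes at $s=\sigma$. It is not identically zero, because its $\ell$-th coefficient is non-zero. By Hurwitz's theorem there are points $s_j\to\sigma$ with $F(\lambda,m,k,s_j+it_j)=0$ for all large $j$, and $\rho_j=s_j+it_j$ are the required zeros.\qed

\end{document}
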